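# Short proofs of the Polak–Schrijver theorem on circular graphs and of Polak's divisibility bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polak and Schrijver determined the largest independence number of the $n$-th strong power of a circular graph $C_{d,q}$ with $q/d$ below a given integer $r\ge 3$. They deduced that the Shannon capacity of circular graphs is continuous at these integers. The known proofs of the lower bound use either an inductive covering by intervals or lattices and $P_0$-matrices. We replace these arguments by a single congruence modulo $r^n$. Independently of this, we give a short proof of the other theorem highlighted in Polak's thesis, a divisibility bound for $q$-ary codes, and remove one of its hypotheses.

## 1. Introduction

For positive integers $q\ge 2d$, the *circular graph* $C_{d,q}$ has vertex set $\mathbb Z_q$. Two distinct vertices are adjacent when their cyclic distance is less than $d$. Thus a subset of $\mathbb Z_q^n$ is independent in the strong power $C_{d,q}^{\boxtimes n}$ exactly when any two of its words have cyclic distance at least $d$ in some coordinate. We write $\alpha$ for the independence number and $\Theta(G)=\sup_n\alpha(G^{\boxtimes n})^{1/n}$ for the Shannon capacity.

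Our main subject is the following theorem from Polak's thesis.

**Theorem 1** (Polak and Schrijver [8, Section 9.3]). *For all integers $r\ge 3$ and $n\ge 1$,*
$$\max_{q/d<r}\ \alpha\big(C_{d,q}^{\boxtimes n}\big)=q_n:=\frac{1+(r-2)r^n}{r-1}.$$

### Previous proofs

The upper bound is a standard double count [1, 5]. The substance of the theorem is the lower bound, for which I know of two proofs.

1. **Polak and Schrijver** [8, Theorem 9.3.3] show that the multiples of $(1,r,\dots,r^{n-1})$ form an independent set in $C_{q_{n-1},q_n}^{\boxtimes n}$. They introduce a two-parameter family of intervals of multipliers. By estimates at the endpoints, they show that a specified coordinate is far from $0$ on each interval. They then prove, by an induction with shifting and reindexing, that the intervals cover $\{1,\dots,q_n-1\}$.

2. **Buys, Polak and Zuiddam** [4] obtain the lower bound from a larger family of lattice packings. They bound the minimum distance of a lattice using matrices whose principal minors are all nonnegative ($P_0$-matrices). They compute these minors for an explicit family, and verify identities $AB=pI$ and $\det B=p$ for explicit $n\times n$ matrices $A$ and $B$. Each of these steps is still present when the parameters are specialized to Theorem 1.

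De Boer, Buys and Zuiddam [2] proved right-continuity of $q/d\mapsto\Theta(C_{d,q})$ at all rational points. For left-continuity at integers they refer to the construction in [8].

### What is new

Section 2 proves Theorem 1 in full, using no outside result. The independent set is that of Polak and Schrijver, and the new part is the proof of its independence. We show that a bad multiplier would produce a multiple of $r^n$ strictly between $0$ and $r^n$. No covering, lattice or determinant is needed. We do not treat the other lattices of [4]. Section 3 deduces the continuity statement.

The introduction and summary of [8] display one other theorem, which first appeared in [7]. Let $A_q(n,d)$ be the largest size of a $q$-ary code of length $n$ and minimum Hamming distance at least $d$. Section 4 proves that theorem in the following stronger form.

**Theorem 2.** *Let $q\ge 2$ and $n,d,m$ be positive integers such that $d=m\big(qd-(q-1)(n-1)\big)$ and $n-d$ does not divide $m(n-1)$. Then*
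$$A_q(n,d)\le q^2m-q.$$

Under the same hypotheses, Polak proves $A_q(n,d)<q^2m-r$ for those $r\in\{1,\dots,q-1\}$ that satisfy
$$n(n-1-d)(r-1)r<(q-r+1)\big(qm(q+r-2)-2r\big).\tag{$*$}$$
Theorem 2 says that $(*)$ can be deleted. For example, when $(q,n,d,m)=(7,41,35,7)$, condition $(*)$ holds only for $r\le 3$. Polak's theorem then gives $A_7(41,35)\le 339$, while Theorem 2 gives $336$.

The computer-assisted results of [8] are not considered here.

## 2. Proof of Theorem 1

The definition of $q_n$ gives $q_0=1$ and, for $n\ge1$,
$$q_n=rq_{n-1}-1=r^n-(1+r+\dots+r^{n-1}),\qquad (r-1)q_n\equiv 1\pmod{r^n}.\tag{1}$$

**Upper bound.** Put $\alpha_n=\alpha(C_{d,q}^{\boxtimes n})$ and $\alpha_0=1$, and take a maximum independent set in $C_{d,q}^{\boxtimes n}$. At most $\alpha_{n-1}$ of its words have their first letter in a given arc of $d$ consecutive residues, since such words must be separated by the remaining coordinates. There are $q$ arcs, and each letter lies in $d$ of them. Hence
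$$d\,\alpha_n\le q\,\alpha_{n-1}.\tag{2}$$
If $q/d<r$, this gives $\alpha_n\le r\alpha_{n-1}-1$, so $\alpha_n\le q_n$ by induction.

**Lower bound.** Take $d=q_{n-1}$ and $q=q_n=rd-1$, so that $2\le q/d<r$. We claim that the $q$ multiples of $(1,r,\dots,r^{n-1})$ in $\mathbb Z_q^n$ form an independent set. They form a group, so it suffices to show that no nonzero multiple is adjacent to $0$.

Let $0<t<q$, and let $x_i$ be the remainder of $r^it$ modulo $q$. Since $q$ is coprime to $r$, we have $0<x_i<q$ for all $i$. Suppose that $x_0,\dots,x_{n-1}$ all have cyclic distance less than $d$ from $0$. Because $r(d-1)<q$, we have $x_{i+1}=rx_i$ when $x_i<d$, and $q-x_{i+1}=r(q-x_i)$ when $q-x_i<d$. Thus
$$x_{i+1}=rx_i-\varepsilon_i(r-1)q,\qquad \varepsilon_i\in\{0,1\}\qquad(0\le i<n).$$
Iterating gives
$$x_n=r^nt-(r-1)q\,E,\qquad\text{where } E=\sum_{i=0}^{n-1}\varepsilon_i\,r^{\,n-1-i}.$$
By the congruence in (1), $r^n$ divides $x_n+E$. But
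$$0<x_n+E<q+(1+r+\dots+r^{n-1})=r^n,$$
a contradiction. ∎

*Remark.* The $x_i$ are the remainders in the long division of $t$ by $q$ in base $r$. The argument shows that the first $n$ digits of $t/q$ cannot all belong to $\{0,r-1\}$. For $r=3$, it says that no fraction in $(0,1)$ with denominator $(3^n+1)/2$ survives $n$ steps of the construction of the Cantor set.

## 3. Continuity at integers

**Corollary 3** (Polak and Schrijver [8]). *The function $q/d\mapsto\Theta(C_{d,q})$ is well defined, and it is continuous at every integer $r\ge3$.*

*Proof.* We first recall the standard monotonicity argument [3]. Suppose $q/d\le q'/d'$, and put $f(x)=\lfloor xq'/q\rfloor$ for $0\le x<q$. If $d\le y-x\le q-d$, then $d'\le (y-x)q'/q\le q'-d'$. Since these bounds are integers, $d'\le f(y)-f(x)\le q'-d'$.

Applying $f$ in each coordinate gives $\alpha(C_{d,q}^{\boxtimes n})\le\alpha(C_{d',q'}^{\boxtimes n})$. So $\Theta(C_{d,q})$ depends only on $q/d$ and is nondecreasing in it.

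We have $q_n\ge r^n/2$. The independent set of Section 2 and inequality (2) therefore give
$$2^{-1/n}\,r\ \le\ \Theta(C_{d,q})\ \le\ \frac qd\qquad\text{whenever}\qquad \frac qd\ \ge\ \frac{q_n}{q_{n-1}}=r-\frac1{q_{n-1}}.$$
For each $n$ this range contains a neighbourhood of $r$. Letting $n\to\infty$ shows that both the value and the limit of the function at $r$ equal $r$. ∎

## 4. Proof of Theorem 2

As in [7], we count irregular pairs of codewords in two ways. The block estimate in Step 1 and the divisibility observation in Step 2 come from [7], and we reprove them. The new points are the inequality $n\le qm$, the weighting in Step 3, and the choice of an extremal coordinate in Step 4. With these, the two counts contradict each other directly, so neither the case distinction in [7] nor condition $(*)$ is needed.

The only result we quote is the classical Plotkin bound [6, Section 5.2]: if $qd>(q-1)N$, then $A_q(N,d)\le qd/(qd-(q-1)N)$.

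**Setup.** Put $b=qm$ and $k=n-d$. The equation in the hypothesis can be written in either of the forms
$$(b-1)d=(b-m)(n-1),\qquad (k-1)(b-1)=(m-1)(n-1).\tag{3}$$
These show that $n\ge2$ and $k\ge1$. Since $k\nmid m(n-1)$, in fact $k\ge 2$.

Suppose the theorem fails. Then there is a code $C$ of minimum distance at least $d$ with exactly $M=qb-(q-1)$ words. Note that $M>(q-1)b$. Let $g(u,v)$ be the number of coordinates in which $u$ and $v$ agree. A *pair* always means an ordered pair of distinct codewords, so every pair has $0\le g\le k$. Call a pair *irregular* if $0<g<k$, and let $X$ be the number of irregular pairs.

Each coordinate splits $C$ into $q$ *blocks*, according to the symbol in that coordinate. Blocks are counted separately for each coordinate. The Plotkin bound with $N=n-1$ shows that every block $B$ has size $b-t_B$ with $t_B\ge0$. Call $B$ *full* if $t_B=0$.

**Step 1: pairs within a block.** Fix a block $B$ of coordinate $j$, and write $t=t_B$. For $i\ne j$, let $c_{ia}$ be the number of words of $B$ with symbol $a$ in coordinate $i$. Every integer $c$ satisfies $(c-m)(c-m+1)\ge0$, that is, $c(c-1)\ge(m-1)(2c-m)$. Using (3), we get
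$$\sum_{\text{pairs in }B}(g-1)=\sum_{i\ne j}\sum_a c_{ia}(c_{ia}-1)\ \ge\ (n-1)(m-1)(b-2t)=(k-1)(b-1)(b-2t).$$
There are $(b-t)(b-t-1)=(b-1)(b-2t)+t(t-1)$ pairs in $B$. Therefore
$$0\ \le\sum_{\text{pairs in }B}(k-g)\ \le\ (k-1)\,t(t-1).\tag{4}$$
If $B$ is full, equality holds throughout, so every $c_{ia}$ is $m-1$ or $m$. Since $\sum_a c_{ia}=qm$, every $c_{ia}$ then equals $m$.

**Step 2: a word outside a full block.** In each coordinate, the $q$ numbers $t_B$ sum to $q-1$. So each coordinate has at least one and at most $q-1$ full blocks. If $B$ is full and $u\in C\setminus B$, then Step 1 and (3) give
$$\sum_{v\in B}g(u,v)=m(n-1)=bk-(b-d).$$
This sum is not divisible by $k$, so *some $v\in B$ makes $(u,v)$ irregular*.

In particular the sum is less than $bk$, so $d<b$. Both $d$ and $b$ are multiples of $m$, so $d\le b-m$. The first equation in (3) now gives $n\le b$.

**Step 3: a weighted count.** A pair lies in exactly $g$ blocks, and an irregular pair has $g(k-g)\ge k-1$. Summing (4) over all blocks gives
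$$(k-1)X\ \le\sum_{\text{pairs}}g(k-g)\ \le\ (k-1)\sum_B t_B(t_B-1).$$
Hence $X\le\sum_B t_B(t_B-1)$.

**Step 4: an extremal coordinate.** Consider a coordinate with $f$ full blocks. Over its other blocks, the nonnegative numbers $t_B-1$ sum to $(q-1)-(q-f)=f-1$. Thus each $t_B\le f$, and this coordinate contributes at most $f(f-1)$ to $\sum_Bt_B(t_B-1)$. If $s$ is the largest value of $f$ over all coordinates, then
$$X\le ns(s-1)\le bs(s-1).$$

Now apply Step 2 to the $s$ disjoint full blocks of a coordinate with $f=s$. Since $s\ge1$ and $M>(q-1)b\ge sb$, we obtain
$$X\ge s(M-b)>bs(s-1).$$
This contradiction proves Theorem 2. ∎
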